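\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ik}{\mathrm{Ik}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\newtheorem{thm}{Theorem}[section]
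\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Miyawaki liftings and the symmetry of degenerate principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe determined the local Miyawaki lifts of almost tempered unitary representations
and deduced the basic properties of global Miyawaki lifts.
We give a simpler proof of these theorems.
The irreducibility of the local lift is obtained by taking coinvariants in the isomorphism
between the degenerate principal series at $s$ and at $-s$.
This step needs neither the local Langlands correspondence nor an irreducibility criterion for standard modules.
We also remove the unitarity assumption from the local theorem
and the restriction on the ranks from the global duality.
\end{abstract}

\maketitle
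\tableofcontents

\section{Introduction}
Numerical experiments led Miyawaki \cite{M} in 1992 to expect that two elliptic Hecke eigenforms,
of weights $2k-4$ and $k$, give rise to a Siegel eigenform of degree $3$ and weight $k$.
Ikeda \cite{I} proposed a construction in 2006:
restrict an Ikeda lift to a block diagonal subgroup, and integrate one of the two variables against a cusp form.
Building on the Ikeda lifts over totally real fields due to Ikeda and Yamana \cite{IY},
Atobe \cite{A1} turned this construction into a correspondence of representations,
with a global and a local main theorem.
Our aim is to give a simpler proof of both.
\vskip 10pt

We begin with the global statement. Fix integers $n \geq r \geq 0$.
Let $F$ be a totally real field, and let $\psi$ be a character of $\A/F$
whose real components are $x \mapsto \exp(2\pi\sqrt{-1}\,a_vx)$ with $a_v>0$.
Let $\tau$ be an irreducible cuspidal representation of $\mathrm{PGL}_2(\A)$ with root number $1$.
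We require $\tau_v$ to be a discrete series of weight $2k_v$ at each real place,
and a principal series $\mu_v \times \mu_v^{-1}$ at each finite place.
The characters $\mu_v$ are then unitary \cite{Bl}.

Write $\Mp_m$ for the metaplectic cover of the symplectic group of rank $m$,
and $\Sc_m$ for the space of holomorphic cusp forms on $\Mp_m(\A)$ of weight $(k_v+(n+r)/2)_v$.
For finite $v$, let $\gamma_{\psi_v}(A,\zeta) = \zeta\,\alpha_{\psi_v}(1)/\alpha_{\psi_v}(\det A)$
be the genuine character of the Siegel Levi subgroup defined by the Weil constant $\alpha_{\psi_v}$.
Its square is $\chi_{-1}\circ\det$, where $\chi_{-1}$ is the quadratic character attached to $-1$.
Let $I^{(n+r)}_{\psi_v}(\tau_v)$ be the representation of $\Mp_{n+r}(F_v)$ induced from the character
$\gamma_{\psi_v}^{n+r}\cdot(\mu_v\circ\det)$ of the Siegel parabolic subgroup.
By \cite{IY}, the product $\otimes'_{v<\infty} I^{(n+r)}_{\psi_v}(\tau_v)$ occurs exactly once in $\Sc_{n+r}$.
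This subspace is the Ikeda lift $\Ik$.

Let $\iota\colon \Mp_n\times\Mp_r \to \Mp_{n+r}$ cover the block diagonal embedding.
The Miyawaki lift $\MM^{(n)}_{\psi,\tau}(\pi) \subset \Sc_n$ of an $\Mp_r(\A_\fin)$-submodule $\pi\subset\Sc_r$
is spanned by the functions
\[
\MM^{(n)}(\varphi,\FF)(g) = \int_{\Sp_r(F)\backslash\Sp_r(\A)} \FF(\iota(g,h))\,\overline{\varphi(h)}\,dh,
\qquad \varphi\in\pi,\ \FF\in\Ik.
\]
Integrating over the other variable defines the lifting $\MM^{(r)}_{\psi,\tau}$ in the opposite direction.

\begin{thm}[cf.~{\cite[Theorem 1.4]{A1}}]\label{global}
Let $\pi\subset\Sc_r$ be irreducible with $A$-parameter $\Psi$,
and assume that $\Pi = \MM^{(n)}_{\psi,\tau}(\pi)$ does not vanish.
\begin{enumerate}
\item
The $A$-parameter of $\Pi$ is $\Psi\boxplus\tau\chi_{-1}^{[(n+r)/2]}[n-r]$.
\item
For tempered $\Psi$, the representation $\Pi$ is irreducible,
and it is the restricted tensor product of the local lifts $\MM^{(n)}_{\psi_v,\tau_v}(\pi_v)$ defined below.
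\item
The representation $\pi$ embeds in $\MM^{(r)}_{\psi,\tau}(\Pi)$.
For tempered $\Psi$, the two coincide as subspaces of $\Sc_r$.
\end{enumerate}
\end{thm}

In \cite{A1}, the equality in (3) is obtained for $n\leq r+1$ and for $n>2r$.
The first assertion of (3) is written there as $\pi\subset\MM^{(r)}_{\psi,\tau}(\Pi)$.
We read this as an inclusion of representations, which is what the argument given there yields.
It is an inclusion of subspaces whenever $\pi$ occurs only once in $\Sc_r$.
\vskip 10pt

Nearly all of the work is local.
Let $F$ now be a non-archimedean local field of characteristic zero, with a non-trivial additive character $\psi$,
and write $\nu=|\cdot|$. For a unitary character $\mu$ of $F^\times$, put
\[
\tau=\mu\times\mu^{-1}, \qquad \mu'=\mu\chi_{-1}^{[(n+r)/2]}, \qquad \tau'=\mu'\times\mu'^{-1},
\qquad a=\frac{n-r-1}{2}.
\]
We consider only representations on which the kernel $\{\pm1\}$ of the covering acts by $(\pm1)^{n+r}$.
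For an irreducible representation $\pi$ of $\Mp_r(F)$, the local Miyawaki lift is the space of coinvariants
\[
\MM^{(n)}_{\psi,\tau}(\pi) = \bigl(I^{(n+r)}_\psi(\tau)\otimes\pi^\vee\bigr)_{\Mp_r(F)}.
\]
Thus $\MM^{(n)}_{\psi,\tau}(\pi)\boxtimes\pi$ is the largest $\pi$-isotypic quotient of $I^{(n+r)}_\psi(\tau)$.
The lifting $\MM^{(r)}_{\psi,\tau}$ is defined symmetrically.

\begin{thm}[cf.~{\cite[Theorems 1.8 and 3.1]{A1}}]\label{local}
Let $\pi$ be an irreducible representation of $\Mp_r(F)$, and put $\Pi=\MM^{(n)}_{\psi,\tau}(\pi)$.
\begin{enumerate}
\item
$\Pi$ has finite, nonzero length.
\item
For almost tempered $\pi$, the representation $\Pi$ is irreducible and isomorphic to $(\mu'\circ\det_{n-r})\rtimes\pi$.
It is the only irreducible quotient of
\[
\begin{cases}
\tau'\nu^{a}\times\tau'\nu^{a-1}\times\dots\times\tau'\nu^{1/2}\rtimes\pi & \text{if $n+r$ is even},\\
\tau'\nu^{a}\times\tau'\nu^{a-1}\times\dots\times\tau'\nu\times\mu'\rtimes\pi & \text{if $n+r$ is odd}.
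\end{cases}
\]
\item
Non-isomorphic almost tempered representations have non-isomorphic lifts.
\item
Let $\pi$ be almost tempered, and suppose that at least one of the following holds:
\begin{enumerate}
\item $n\leq r+1$;
\item the $L$-parameter of $\pi$ has no summand $\mu'^{\pm1}S_m$ with $m\geq n-r$ and $m\equiv n-r \bmod 2$;
\item $n>2r$;
\item $\pi$ is a discrete series representation.
\end{enumerate}
Then every composition factor of $\MM^{(r)}_{\psi,\tau}(\Pi)$ is isomorphic to $\pi$,
and so is its maximal semisimple quotient.
\item
Let $\mu$ and $\pi$ be unramified. Then $\Pi$ has exactly one irreducible unramified quotient.
The Satake parameter of this quotient is obtained from that of $\pi$ by adjoining the numbers
$\mu'(\varpi)^{\pm1}q^{j}$ for $j=-a,-a+1,\dots,a$.
\end{enumerate}
\end{thm}

Here $S_m$ is the $m$-dimensional irreducible representation of $\SL_2(\C)$,
$\varpi$ is a uniformizer, and $q$ is the order of the residue field.
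In \cite{A1}, parts (2)--(4) are stated for unitary $\pi$.
Condition (b) is printed there with $\mu$ in place of $\mu'$, but the character that enters its proof is $\mu'$.
\vskip 10pt

The main point is the irreducibility in (2).
The proof in \cite{A1} uses the local Langlands correspondence to reduce to parameters of good parity,
and applies criteria for the irreducibility of standard modules in terms of adjoint $L$-functions.
It then runs an induction on Jacquet modules, treats an exceptional metaplectic case separately,
and concludes by unitarity.

We replace these steps with one observation.
The lifting can be defined for the degenerate principal series $I(\chi,s)$ at any real $s$.
In a suitable range, the lift of $\pi$ is a nonzero quotient of $X(\chi,s)=\chi|{\det}|^s\rtimes\pi$.
At the points we need, $I(\chi,s)\cong I(\chi^{-1},-s)$,
so $X(\chi,s)$ and $X(\chi^{-1},-s)$ share an irreducible quotient.
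By duality, this quotient of $X(\chi,s)$ is also a subrepresentation of $X(\chi,s)$.
A quotient of a standard module with this property is irreducible.

In this way the lifting itself carries irreducibility from $r=0$ to every $r$.
The case $r=0$ is due to Kudla--Rallis \cite{KR1} and Sweet \cite{Sw}, and we include a short proof of it.
The only irreducibility results that we quote thus concern $\GL_k$, $\SL_2$ and the double cover of $\SL_2$.
In the local proof, $L$-parameters serve only to translate conditions (b)--(d) into a condition on Jacquet modules.
We also prove (5) in full, for both parities of $n+r$; for this part \cite{A1} refers to \cite[Proposition 3.1]{I}.
\vskip 10pt

Several ingredients come from earlier work.
The orbit filtration is due to Kudla--Rallis \cite{KR2} for $n=r$ (see also \cite{GT}).
Its use for Miyawaki lifts, including the vanishing of the boundary terms, is taken from \cite{A1}.
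So is the idea of cutting a segment in two and reflecting one half, where Atobe follows Tadi\'c \cite{T} and Jantzen.
Proving irreducibility by comparing socle and cosocle is a standard device,
as is the calculus of derivatives; see \cite{LT} and \cite{A2}.
Our observation may be viewed as a local counterpart of the classical use of pullbacks
to transfer the functional equation of Siegel Eisenstein series \cite{Bo}.
For symplectic groups and $\pi$ of Arthur type, the irreducibility of $(\mu'\circ\det_{n-r})\rtimes\pi$
also follows from M{\oe}glin's work on $A$-packets \cite{Moe}, as recalled in \cite{A2}.
Chen and Zou \cite{CZ} extend related irreducibility results to metaplectic groups by theta lifting.
We use neither of these.
\vskip 10pt

In \S\ref{s.dps} we fix notation and state the facts we quote.
Theorem \ref{local} is proved in \S\ref{s.local}, and Theorem \ref{global} in \S\ref{s.global}.
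Appendix \ref{s.zero} treats the case $r=0$, and Appendix \ref{s.llc} contains the translation from $L$-parameters.

\section{Degenerate principal series}\label{s.dps}
Except in \S\ref{s.global}, the field $F$ is non-archimedean of characteristic zero.

\subsection{Representations of metaplectic groups}
Put $G_m=\Mp_m(F)$, and let $W_m$ be the underlying symplectic space of dimension $2m$.
We fix $\delta\in\{0,1\}$.
All representations of $G_m$ are smooth, and $\{\pm1\}$ acts on them by $(\pm1)^\delta$.
The irreducible representation of $G_0=\{\pm1\}$ is written $\one$.
Let $P_k\subset G_m$ be the stabilizer of the standard isotropic subspace of dimension $k$.
Its modulus character is $|{\det}|^{2m-k+1}$.
For representations $\kappa$ of $\GL_k(F)$ and $\sigma$ of $G_{m-k}$, put
\[
\kappa\rtimes\sigma=\Ind_{P_k}^{G_m}(\gamma_\psi^\delta\kappa\boxtimes\sigma)
\qquad\text{(normalized induction)}.
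\]
The left adjoint $R_k$ is the normalized Jacquet functor with the factor $\gamma_\psi^\delta$ removed.
For the geometric lemma, Casselman's criterion and the Langlands classification on $G_m$, see \cite{HM} and \cite{BJ}.
Sums and inequalities of representations of finite length are taken in the Grothendieck group.
If $\kappa$ and $\sigma$ have finite length, then by exactness
an irreducible subrepresentation (resp.\ quotient) of $\kappa\rtimes\sigma$
is also one of $\kappa'\rtimes\sigma'$ for some composition factors $\kappa'$ and $\sigma'$.

A \emph{standard module} is a representation $\kappa_1\nu^{s_1}\times\dots\times\kappa_l\nu^{s_l}\rtimes\pi_0$
with $\kappa_i,\pi_0$ irreducible tempered and $s_1>\dots>s_l>0$.
It has a unique irreducible quotient, and this occurs in it with multiplicity one.
Every irreducible $\pi$ arises in this way from unique data.
One calls $\pi$ \emph{almost tempered} if all $s_i<1/2$.

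Conjugation by the anti-isometry $\diag(1_m,-1_m)$ lifts to an automorphism $\alpha$ of $G_m$.
It fixes $\GL_k(F)$ and carries $\gamma_\psi$ to $\gamma_\psi^{-1}$.
One has $\pi^\alpha\cong\pi^\vee$ for irreducible $\pi$ (\cite[Chapitre 4]{MVW}, \cite{S}).
Hence $X^\dagger=(X^\vee)^\alpha$ is an exact contravariant functor on representations of finite length, and
\begin{equation}\label{mvw}
\pi^\dagger\cong\pi,\qquad (\kappa\rtimes\pi)^\dagger\cong\kappa^\vee\rtimes\pi
\qquad\text{for irreducible $\pi$}.
\end{equation}

When speaking of unramified representations we make the usual assumptions:
$q$ is odd, so that $K_m=\Sp_m(\oo)$ lifts to $G_m$, and $\gamma_\psi^\delta$ is trivial on $\GL_m(\oo)\subset K_m$.
Let $\HH_m$ be the spherical Hecke algebra.
If $\pi$ is the unramified constituent of $\rho_1\times\dots\times\rho_m\rtimes\one$,
we identify its Satake parameter with the multiset $c(\pi)=\{\rho_1^{\pm1},\dots,\rho_m^{\pm1}\}$.

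\subsection{Segments and Jacquet modules}
The \emph{exponent} $e(\rho)\in\R$ of a character $\rho$ of $F^\times$ is defined by $|\rho|=\nu^{e(\rho)}$.
Let $\chi$ be unitary, and let $x,y\in\R$ be such that $d=y-x+1$ is a non-negative integer.
The \emph{segment} $\Delta=[x,y]_\chi$ is the sequence $(\chi\nu^x,\chi\nu^{x+1},\dots,\chi\nu^y)$.
For $d=0$ it is empty, but we still remember $x$, $y$ and $\chi$. Put
\[
Z(\Delta)=Z_\chi[x,y]=\chi\nu^{(x+y)/2}\circ{\det}_d,
\qquad \Delta^\vee=[-y,-x]_{\chi^{-1}}.
\]
For $j=x-1,x,\dots,y$, we have
\begin{equation}\label{cut}
Z_\chi[j+1,y]\times Z_\chi[x,j]\onto Z_\chi[x,y]\into Z_\chi[x,j]\times Z_\chi[j+1,y].
\end{equation}
Two segments are \emph{linked} if their union is a segment that properly contains both.
By \cite{Z}, a product $Z(\Delta_1)\times\dots\times Z(\Delta_l)$ is irreducible if no two of the segments are linked,
and the same holds for the corresponding twisted Steinberg representations.
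Also, $\rho\times\kappa$ is irreducible if $\kappa$ is irreducible and its cuspidal support avoids $\rho\nu^{\pm1}$.
The factors of an irreducible product may be permuted.

For $X$ of finite length, let $\rho\boxtimes D_\rho X$ be the part of the semisimplification of $R_1X$
on which $\GL_1(F)$ acts by $\rho$.
For a sequence of characters $w=(\rho_1,\dots,\rho_k)$, such as a segment, put $D_w=D_{\rho_k}\cdots D_{\rho_1}$.
If $D_wX\neq0$, we call $w$ a \emph{word} of $X$ and each $\rho_i$ a \emph{letter} of $X$.
There are finitely many letters.
If $w$ is a word of an irreducible $\pi$, then
$\pi\into\rho_1\times\dots\times\rho_k\rtimes\sigma$ for some irreducible $\sigma\leq D_w\pi$.
For $x\leq y$, the geometric lemma gives
\begin{equation}\label{leibniz}
\begin{split}
D_\rho(Z_\chi[x,y]\rtimes X)={}& Z_\chi[x,y]\rtimes D_\rho X+1_{\rho=\chi\nu^x}\cdot Z_\chi[x+1,y]\rtimes X\\
&+1_{\rho=\chi^{-1}\nu^{-y}}\cdot Z_\chi[x,y-1]\rtimes X.
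\end{split}
\end{equation}
Thus each letter is drawn from $X$, from the left end of the segment, or (inverted) from its right end.

\begin{defi}
An irreducible representation of $G_m$ is \emph{tame} if $\sum_i e(\rho_i)\geq0$
for each of its words $(\rho_1,\dots,\rho_k)$ with all $e(\rho_i)\in\frac12\Z$.
\end{defi}

\begin{lem}
Almost tempered representations are tame.
\end{lem}
\begin{proof}
Consider a word of $\kappa_1\nu^{s_1}\times\dots\times\kappa_l\nu^{s_l}\rtimes\pi_0$, where $0<s_i<1/2$.
A letter drawn from $\kappa_i\nu^{s_i}$ has exponent in $\pm s_i+\frac12\Z$, hence not in $\frac12\Z$.
So a word with all exponents in $\frac12\Z$ is a word of $\pi_0$, and Casselman's criterion applies.
\end{proof}

\subsection{Irreducibility and doubling}
Call a segment $[x,y]_\chi$ \emph{bad} if $x\in\frac{1-\delta}{2}+\Z$.

\begin{prop}[\cite{KR1}, \cite{Sw}]\label{dps}
If $\Delta$ is bad, then $Z(\Delta)\rtimes\one$ is irreducible.
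Consequently $Z(\Delta)\rtimes\one\cong Z(\Delta^\vee)\rtimes\one$, by \eqref{mvw}.
\end{prop}

See Appendix \ref{s.zero} for a proof.

For a character $\xi$ of $F^\times$, we regard the vectors of $(\xi\circ\det_{n+r})\rtimes\one$
as sections of a line bundle over the variety of Lagrangian subspaces of $W_n\oplus W_r$.
When $n=r$, we denote this representation by $J_r(\xi)$.
The graphs of the anti-isometries of $W_r$ form a dense open $G_r\times G_r$-orbit.
Let $J_r^0(\xi)$ consist of the sections supported in it.
The twisted diagonal $\{(\alpha(g),g)\}$ fixes a point of this orbit,
and acts trivially on the fibre there because $G_r$ is perfect for $r>0$.
So $J_r^0(\xi)$ is the part of $C_c^\infty(G_r)$ where $\{\pm1\}$ acts by $(\pm1)^\delta$,
with one of the two actions twisted by $\alpha$.
Therefore, for any representation $V$ of $G_r$,
\begin{equation}\label{regular}
(J_r^0(\xi)\otimes V^\alpha)_{G_r}\cong V.
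\end{equation}

We need two facts from the doubling method (\cite{PSR}, \cite{LR}; for $\delta=1$, \cite{Li}, \cite{G}).
The second is used only for Theorem \ref{local} (5).

\begin{prop}\label{doubling}
\begin{enumerate}
\item
For every $\xi$ and every irreducible $\pi$, there is a nonzero $G_r\times G_r$-map $J_r(\xi)\to\pi\boxtimes\pi$.
\item
Let $\xi$ be unramified with $e(\xi)\geq0$, and let $f_0\in J_r(\xi)$ be the normalized spherical vector.
Then $J_r^0(\xi)^{K_r\times K_r}\subset\HH_rf_0$, where $\HH_r$ acts through the second factor.
\end{enumerate}
\end{prop}

The map in (1) is the leading Laurent coefficient of the doubling zeta integral.
Part (2) restates the unramified computation.
For $r\geq1$ and $e(\xi)\gg0$, the integral of $f_0$ against the spherical function of $\pi$
equals $L(\frac12,\pi\times\xi)/b(\xi)$, where
\[
b(\xi)=L(r+\tfrac12,\xi)^{1-\delta}\prod_{i=1}^rL(2i-1+\delta,\xi^2).
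\]
Let $h\in\HH_r$ act on each unramified $\pi$ by $L(\frac12,\pi\times\xi)^{-1}$.
As the spherical transform is injective,
$hf_0$ is $b(\xi)^{-1}$ times the unit element of $J_r^0(\xi)^{K_r\times K_r}\cong\HH_r$.
This identity is polynomial in $\xi(\varpi)^{\pm1}$, so it holds for all unramified $\xi$.
Finally, $b(\xi)^{-1}\neq0$ when $e(\xi)\geq0$.

\section{Local Miyawaki liftings}\label{s.local}
This section contains the proof of Theorem \ref{local}.

\subsection{Definition}
We attach a lifting to every segment.
Let $\Delta=[x,y]_\chi$ have length $d$, and put $n=r+d$. For an irreducible representation $\pi$ of $G_r$, set
\[
I(\Delta,r)=Z_\chi[x-r,y+r]\rtimes\one,
\qquad
\MM_\Delta(\pi)=(I(\Delta,r)\otimes\pi^\vee)_{G_r}.
\]
These are representations of $G_{n+r}$ and $G_n$, respectively. Proposition \ref{dps} shows that
\begin{equation}\label{symmetry}
\MM_\Delta(\pi)\cong\MM_{\Delta^\vee}(\pi)\qquad\text{if $\Delta$ is bad}.
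\end{equation}
In the situation of Theorem \ref{local} we have $\delta\equiv n+r\bmod2$, so the segment $[-a,a]_{\mu'}$ is bad.
Since $\gamma_\psi^2=\chi_{-1}\circ\det$, this segment gives
$I(\Delta,r)=I^{(n+r)}_\psi(\tau)$ and $\MM_\Delta=\MM^{(n)}_{\psi,\tau}$.

\subsection{Finiteness and non-vanishing}
Write $I=I(\Delta,r)$.
Let $I_t\subset I$ consist of the sections that vanish at all Lagrangians $L$ with $\dim(L\cap W_r)>t$.
This gives a $G_n\times G_r$-stable filtration $0=I_{-1}\subset I_0\subset\dots\subset I_r=I$.

\begin{lem}\label{filtration}
For $0\leq t\leq r$, put $\xi_t=\chi\nu^{y+t+1/2}$. There is a $G_n\times G_r$-map
\[
\res_t\colon I\to\Ind_{P_{d+t}\times P_t}^{G_n\times G_r}
\Bigl(\gamma_\psi^\delta Z_\chi[x,y+t]\boxtimes\gamma_\psi^\delta Z_\chi[y+1,y+t]\boxtimes J_{r-t}(\xi_t)\Bigr)
\]
with kernel $I_{t-1}$. It maps $I_t$ onto the subrepresentation obtained by replacing $J_{r-t}$ with $J^0_{r-t}$.
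\end{lem}
\begin{proof}
Let $U\subset W_n$ and $U'\subset W_r$ be the standard isotropic subspaces of dimensions $d+t$ and $t$.
Restrict sections to the Lagrangians containing $U\oplus U'$,
that is, to the Lagrangians of $U^\perp/U\oplus U'^\perp/U'$.
The unipotent radical of $P_{d+t}\times P_t$ acts trivially on these restrictions.
The unnormalized inducing character of $I$ is $\gamma_\psi^\delta\cdot(\chi\nu^{y+r+1}\circ\det)$,
and the covers of $\GL(U)$ and $\GL(U')$ act through it.
To normalize for $P_{d+t}$, for $P_t$, and for the Siegel parabolic subgroup of $G_{2(r-t)}$,
we subtract from $y+r+1$ the numbers
\[
\frac{n+r-t+1}{2},\qquad\frac{2r-t+1}{2},\qquad\frac{2(r-t)+1}{2}.
\]
This leaves $(x+y+t)/2$, $y+(t+1)/2$ and $y+t+1/2$, so Frobenius reciprocity gives $\res_t$.

A Lagrangian $L$ projects onto $(L\cap W_r)^\perp$ in $W_r$, whence $\dim(L\cap W_n)=d+\dim(L\cap W_r)$.
So $L$ contains a translate of $U\oplus U'$ exactly when $\dim(L\cap W_r)\geq t$, and the kernel is $I_{t-1}$.
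The quotient $I_t/I_{t-1}$ consists of the compactly supported sections over the locus $\dim(L\cap W_r)=t$.
The map $L\mapsto(L\cap W_n,L\cap W_r)$ fibres this locus over the compact space $G_n/P_{d+t}\times G_r/P_t$.
The fibre over $(U,U')$ consists of the graphs of the anti-isometries $U'^\perp/U'\to U^\perp/U$.
This proves the last assertion.
\end{proof}

\begin{prop}\label{basic}
Let $\pi$ and $\Pi$ be irreducible representations of $G_r$ and $G_n$.
\begin{enumerate}
\item
$\MM_\Delta(\pi)$ has finite, nonzero length.
\item
If $[y+1,y+t]_\chi^\vee$ is not a word of $\pi$ for any $t\geq1$,
then the inclusion $I_0\subset I$ induces a surjection $Z(\Delta)\rtimes\pi\onto\MM_\Delta(\pi)$.
\item
$(I\otimes\Pi^\vee)_{G_n}$ has finite length, and it is at most
$\sum_{t=0}^rZ_\chi[y+1,y+t]\rtimes D_{[x,y+t]_\chi^\vee}\Pi$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\pi^\vee\cong\pi^\alpha$, Lemma \ref{filtration}, Frobenius reciprocity and \eqref{regular} give
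\[
(I_t/I_{t-1}\otimes\pi^\vee)_{G_r}\cong Z_\chi[x,y+t]\rtimes V_t,
\qquad V_t=(Z_\chi[y+1,y+t]\otimes R_t\pi)_{\GL_t(F)}.
\]
Here $V_0=\pi$.
As $Z_\chi[y+1,y+t]^\vee\boxtimes V_t$ is a quotient of $R_t\pi$,
the representation $V_t$ has finite length and $V_t\leq D_{[y+1,y+t]_\chi^\vee}\pi$.
Taking coinvariants is right exact, so we obtain (2) and the finiteness in (1).
Exchanging the two groups gives (3).
Finally, restriction of sections is a $G_r$-equivariant surjection $I\to J_r(\xi_0)$.
By Proposition \ref{doubling} (1), $\Hom_{G_r}(I,\pi)\neq0$, and so $\MM_\Delta(\pi)\neq0$.
\end{proof}

In particular, Theorem \ref{local} (1) holds.

\subsection{Irreducibility of the lifts}
The next proposition is the key step.

\begin{prop}\label{key}
Let $\pi$ be tame, and let $\Delta=[x,y]_\chi$ be a bad segment with $x<1$ and $y>-1$.
Suppose that $X=Z(\Delta)\rtimes\pi$ has a unique irreducible quotient, or a unique irreducible subrepresentation,
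and that this occurs in $X$ with multiplicity one.
Then $X$ is irreducible, and
\[
X\cong\MM_\Delta(\pi)\cong Z(\Delta^\vee)\rtimes\pi.
\]
This applies in particular when $X$ is a quotient of a standard module.
\end{prop}
\begin{proof}
For $t\geq1$, the first entry of $[y+1,y+t]_\chi^\vee$ has exponent $-y-t<0$.
As $\pi$ is tame, Proposition \ref{basic} (2) applies to $\Delta$.
It also applies to $\Delta^\vee$, because $-x>-1$.
Using \eqref{symmetry} and \eqref{mvw}, we get
\[
X\onto\MM_\Delta(\pi)\cong\MM_{\Delta^\vee}(\pi)\twoheadleftarrow Z(\Delta^\vee)\rtimes\pi\cong X^\dagger.
\]
Let $\sigma$ be an irreducible quotient of $\MM_\Delta(\pi)\neq0$.
It is a quotient of both $X$ and $X^\dagger$, so there are maps $\sigma\into X\onto\sigma$.
By hypothesis $\sigma$ occurs only once in $X$, so the composite is nonzero.
Thus $\sigma$ is a direct summand of $X$, and the uniqueness forces $X=\sigma$.
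\end{proof}

In the genuine case we also need segments of length one. We reach them from very long segments.

\begin{prop}\label{one}
Let $\delta=1$, let $\eta$ be a unitary character, and let $\pi$ be tame.
\begin{enumerate}
\item $\eta\rtimes\pi$ is irreducible, and hence isomorphic to $\eta^{-1}\rtimes\pi$.
\item $D_\eta(\eta\rtimes\pi)$ is a positive multiple of $\pi$.
\item If $\pi$ is almost tempered, so is $\eta\rtimes\pi$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $\chi=\eta^{-1}$. Choose an integer $b\geq1$ such that $\chi\nu^b$ is not a letter of $\pi$,
and let $X=Z_\chi[0,b]\rtimes\pi$.
When we compute $D_{[0,b]_\chi}X$ by \eqref{leibniz}, the last letter $\chi\nu^b$ can only be drawn from the left end.
All the earlier letters must then have been drawn from there too, so $D_{[0,b]_\chi}X=\pi$.
By Frobenius reciprocity, $[0,b]_\chi$ is a word of every irreducible subrepresentation of $X$.
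Hence there is just one, and it occurs with multiplicity one.
By Proposition \ref{key}, $X$ is irreducible and $X\cong Z_\eta[-b,0]\rtimes\pi$.

Now \eqref{cut} shows that $X\into Z_\eta[-b,-1]\rtimes T$ for some composition factor $T$ of $\eta\rtimes\pi$.
Since $\pi$ is tame, $D_\rho T=0$ whenever $e(\rho)$ is a negative integer.
Applying \eqref{leibniz} on both sides, we find
\[
\eta\rtimes\pi\leq D_{[-b,-1]_\eta}X\leq D_{[-b,-1]_\eta}\bigl(Z_\eta[-b,-1]\rtimes T\bigr)=T.
\]

(2) We induct on $r$.
By \eqref{leibniz}, $D_\eta(\eta\rtimes\pi)=c\pi+\eta\rtimes D_\eta\pi$ with $c\in\{1,2\}$.
If $D_\eta\pi\neq0$, then $\pi\into\eta\rtimes\pi_1$ for an irreducible $\pi_1\leq D_\eta\pi$.
As $e(\eta)=0$, the representation $\pi_1$ is tame, so $\pi\cong\eta\rtimes\pi_1$ by (1).
By induction $D_\eta\pi$ is a multiple of $\pi_1$, and so $\eta\rtimes D_\eta\pi$ is a multiple of $\pi$.

(3) Let $\kappa_1\nu^{s_1}\times\dots\times\kappa_l\nu^{s_l}\rtimes\pi_0$ be the standard module of $\pi$.
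Each $\eta\times\kappa_i\nu^{s_i}$ is irreducible, since $s_i\notin\frac12\Z$.
So $\eta\rtimes\pi$ is a quotient of $\kappa_1\nu^{s_1}\times\dots\times\kappa_l\nu^{s_l}\rtimes(\eta\rtimes\pi_0)$.
Here $\eta\rtimes\pi_0$ is tempered, and it is irreducible by (1).
\end{proof}

From here on, when we prove a part of Theorem \ref{local}, we write $\chi=\mu'$ and $\eta=\mu'^{-1}$.

\begin{proof}[Proof of Theorem \ref{local} (2) and (3)]
Put $\epsilon=(1+\delta)/2$ and $T=Z_\eta[1-\epsilon,\epsilon-1]\rtimes\pi$.
Thus $T=\pi$ if $\delta=0$, and $T=\eta\rtimes\pi\cong\chi\rtimes\pi$ if $\delta=1$.
In both cases $T$ is irreducible and almost tempered. Since $\epsilon\geq1/2$, the representations
\[
\Sigma=\tau'\nu^a\times\dots\times\tau'\nu^\epsilon\rtimes T
\qquad\text{and}\qquad
\eta\nu^a\times\dots\times\eta\nu^\epsilon\rtimes T
\]
are quotients of standard modules.
The second maps onto $Z_\eta[1-\epsilon,a]\rtimes\pi$, so Proposition \ref{key} gives
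\[
Z_\eta[1-\epsilon,a]\rtimes\pi\cong Z_\chi[-a,\epsilon-1]\rtimes\pi.
\]
For $j=\epsilon,\dots,a$, the segments $[j,j]_\eta$ and $[\epsilon,j]_\chi$ are not linked. Hence, by \eqref{cut},
\begin{align*}
\tau'\nu^j\times Z_\chi[\epsilon,j-1]\times Z_\eta[1-\epsilon,j-1]
&\onto\eta\nu^j\times Z_\chi[\epsilon,j]\times Z_\eta[1-\epsilon,j-1]\\
&\cong Z_\chi[\epsilon,j]\times\eta\nu^j\times Z_\eta[1-\epsilon,j-1]\\
&\onto Z_\chi[\epsilon,j]\times Z_\eta[1-\epsilon,j].
\end{align*}
Putting these maps together, we obtain
\[
\Sigma\onto Z_\chi[\epsilon,a]\times Z_\eta[1-\epsilon,a]\rtimes\pi
\cong Z_\chi[\epsilon,a]\times Z_\chi[-a,\epsilon-1]\rtimes\pi
\onto Z_\chi[-a,a]\rtimes\pi.
\]
By Proposition \ref{key} again, the last term is irreducible and isomorphic to $\Pi$. This proves (2).

The Langlands data of $\Pi$ consist of $\tau'\nu^a,\dots,\tau'\nu^\epsilon$ followed by the data of $T$.
So $\Pi$ determines $T$.
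In turn $T$ determines $\pi$, by Proposition \ref{one} (2) when $\delta=1$. This proves (3).
\end{proof}

\subsection{Lifting back}
\begin{proof}[Proof of Theorem \ref{local} (4)]
Put $\pi'=\MM^{(r)}_{\psi,\tau}(\Pi)$, where $\Pi\cong Z_\chi[-a,a]\rtimes\pi$.
For $t\geq1$, the first entry of $[-a,a+t]_\chi^\vee$ has exponent $-a-t$, which is negative and less than $-a$.
By \eqref{leibniz} and tameness, this segment is not a word of $\Pi$.
Proposition \ref{basic} (3) therefore gives
\[
\pi'\leq D_{[-a,a]_\eta}\bigl(Z_\chi[-a,a]\rtimes\pi\bigr).
\]
We claim that the right-hand side is a multiple of $\pi$.
This is clear for $n=r$, and it is Proposition \ref{one} (2) for $n=r+1$.
In the remaining cases, $\eta\nu^a$ is not a letter of $\pi$, by Lemma \ref{parameter}.
So the last letter of $[-a,a]_\eta$ is drawn from one end of the segment.
A letter of exponent $a$ becomes available at an end only after the other $2a$ entries have been removed from that end.
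Thus no letter is drawn from $\pi$, and the claim follows.

It remains to note that
\[
\Hom_{G_r}(\pi',\pi)\cong\Hom_{G_n\times G_r}(I^{(n+r)}_\psi(\tau),\Pi\boxtimes\pi)\cong\End_{G_n}(\Pi)=\C.
\qedhere
\]
\end{proof}

\subsection{Unramified case}
In this subsection $\chi$ is unramified. The first lemma will give existence in (5), and the second uniqueness.

\begin{lem}\label{quotient}
Let $\Delta=[x,y]_\chi$ be bad, let $\sigma$ be irreducible and unramified,
and let $S$ be the unramified constituent of $Z(\Delta)\rtimes\sigma$.
If $\chi\nu^{y+1}\notin c(S)$, then $S$ is a quotient of $Z(\Delta)\rtimes\sigma$.
\end{lem}
\begin{proof}
The representation $S$ is a quotient of a principal series,
hence of $\kappa\rtimes\one$ for some irreducible $\kappa$. Any such $\kappa$ is unramified.
Choose $\kappa$ so that its cuspidal support contains $\Delta_1=[z,y]_\chi$ with $z\leq y+1$ as small as possible.
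Then $\Delta_1$ is empty or is a maximal segment in this support.
Divide the rest of the support into $\Delta_2,\dots,\Delta_l$ by removing a maximal segment at each step.
No two of the $\Delta_i$ are linked, so $\kappa\cong Z(\Delta_1)\times\dots\times Z(\Delta_l)$,
with the factors in any order.

Suppose that $z>x$.
The multiset $c(S)=\sum_i(\Delta_i+\Delta_i^\vee)$ contains $\Delta+\Delta^\vee$,
and $\chi\nu^{z-1}$ lies in no $\Delta_i$.
So $\chi\nu^{z-1}\in\Delta_i^\vee$ for some $i\geq2$, say $i=l$.
Then $\Delta_l$ is bad, and Proposition \ref{dps} lets us replace
$Z(\Delta_l)\rtimes\one$ with $Z(\Delta_l^\vee)\rtimes\one$.
This yields a new $\kappa$ whose support contains $[z-1,y]_\chi$, a contradiction.

Hence $z\leq x$. By \eqref{cut}, $S$ is a quotient of $Z(\Delta)\rtimes\sigma'$ for some irreducible $\sigma'$.
This $\sigma'$ is unramified and $c(\sigma')=c(\sigma)$, so $\sigma'\cong\sigma$.
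\end{proof}

\begin{lem}\label{cyclic}
Let $I=I([x,y]_\chi,r)$ with $y\geq-1/2$, and let $f_0\in I$ be the spherical vector.
Then $I^{K_n\times K_r}=\HH_rf_0$.
\end{lem}
\begin{proof}
We induct on $r$, the case $r=0$ being clear.
By the Iwasawa decomposition, $\res_0$ embeds the $\HH_r$-module $I^{K_n\times K_r}$ in $J_r(\xi_0)^{K_r\times K_r}$,
and it preserves spherical vectors.
So Proposition \ref{doubling} (2) gives $I_0^{K_n\times K_r}\subset\HH_rf_0$.

Next, restrict sections to the Lagrangians that contain the standard line in $W_r$.
As in Lemma \ref{filtration}, this embeds $I/I_0$ in $\chi\nu^{y+1}\rtimes I'$,
where $I'=I([x,y+1]_\chi,r-1)$ and the induction is to the factor $G_r$.
Hence $(I/I_0)^{K_n\times K_r}$ embeds in $(I')^{K_n\times K_{r-1}}$, again preserving spherical vectors.
The algebra $\HH_r$ acts on the latter space through the homomorphism $\HH_r\to\HH_{r-1}$
that specializes one Satake variable to $\chi\nu^{y+1}$.
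This homomorphism is onto, as one sees on elementary symmetric functions.
By induction, $f_0$ generates $(I/I_0)^{K_n\times K_r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} (5)]
Let $S$ be the unramified constituent of $Z_\chi[-a,a]\rtimes\pi$. It has the asserted Satake parameter.
Take $t\geq0$ maximal such that $[a+1,a+t]_\chi\subset c(\pi)$.
The entries of this segment have positive exponents, so
$c(\pi)=[a+1,a+t]_\chi+[a+1,a+t]_\chi^\vee+c(\sigma)$
for an irreducible unramified representation $\sigma$ of $G_{r-t}$.
The character $\chi\nu^{a+t+1}$ lies in none of $c(\sigma)$, $c(\pi)$, $c(S)$.

Apply Proposition \ref{basic} (1) and (2) to $\sigma$ and the empty segment $[a+t+1,a+t]_\chi$.
We get a map $J_{r-t}(\xi_t)\to\sigma\boxtimes\sigma$ whose restriction to $J^0_{r-t}(\xi_t)$ is onto.
Inducing it and composing with $\res_t$ gives the first of the surjections
\[
I^{(n+r)}_\psi(\tau)\onto\bigl(Z_\chi[-a,a+t]\rtimes\sigma\bigr)\boxtimes\bigl(Z_\chi[a+1,a+t]\rtimes\sigma\bigr)
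\onto S\boxtimes\pi,
\]
and Lemma \ref{quotient} gives the second. So $S$ is a quotient of $\Pi$.
By Lemma \ref{cyclic}, $\Pi^{K_n}\otimes\pi^{K_r}$ is a cyclic $\HH_r$-module.
Since $\HH_r$ acts on it by scalars, $\dim\Pi^{K_n}\leq1$. This proves the uniqueness.
\end{proof}

\section{Global Miyawaki liftings}\label{s.global}
We return to the setting of Theorem \ref{global}.
The passage from local to global follows \cite[\S4]{A1}, except for the equality in (3).

\subsection{$A$-parameters}
An $A$-parameter is a formal sum $\Psi=\tau_1[d_1]\boxplus\dots\boxplus\tau_l[d_l]$,
subject to self-duality conditions,
where the $\tau_i$ are unitary cuspidal representations of general linear groups.
It is tempered if every $d_i=1$.
At almost all $v$, such a sum defines a multiset, namely the Satake parameters of the $\tau_{i,v}$
multiplied by $q_v^j$ for $j=(1-d_i)/2,\dots,(d_i-1)/2$.
These multisets determine the sum \cite{JS}.
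As in \cite{A1}, we use the following results of Arthur \cite[Theorem 1.5.2]{Ar} and Gan--Ichino \cite{GI}.
\begin{itemize}
\item
Each irreducible $\pi\subset\Sc_m$ has an $A$-parameter.
It is the one whose multisets are the Satake parameters of $\pi$, with an entry $1$ added in the non-genuine case.
\item
If this parameter is tempered, then $\pi$ occurs once in $\Sc_m$,
and each $\pi_v$ lies in the $L$-packet of the localized parameter.
By the bounds of \cite{JS} for generic unitary representations, $\pi_v$ is then almost tempered.
\end{itemize}

\subsection{Proof of Theorem \ref{global}}
The spaces $\Sc_m$ are unitary for the Petersson product, and semisimple.
In particular $\overline{\pi}\cong\pi^\vee$.
The map $\FF\otimes\overline{\varphi}\mapsto\MM^{(n)}(\varphi,\FF)$
is an $\Mp_r(\A_\fin)$-invariant surjection $\Ik\otimes\overline{\pi}\to\Pi$.
It factors through
\begin{equation}\label{factor}
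\otimes'_{v<\infty}\MM^{(n)}_{\psi_v,\tau_v}(\pi_v)\onto\Pi.
\end{equation}
The restricted product is formed with the images of the spherical vectors.
Almost all of these are nonzero, since $\Pi\neq0$.
Theorem \ref{local} (5) now gives the Satake parameters of every irreducible summand of $\Pi$, which proves (1).
If $\Psi$ is tempered, the source of \eqref{factor} is irreducible by Theorem \ref{local} (2), which proves (2).

For (3), choose $\Phi=\MM^{(n)}(\varphi,\FF)\neq0$. Fubini's theorem gives
\[
\langle\MM^{(r)}(\Phi,\FF),\varphi\rangle=\langle\Phi,\Phi\rangle\neq0.
\]
So the semisimple representation $\MM^{(r)}_{\psi,\tau}(\Pi)$ projects onto $\pi$, and contains a copy of it.

Now let $\Psi$ be tempered, and let $\sigma$ be any irreducible summand of $\MM^{(r)}_{\psi,\tau}(\Pi)$.
For each finite $v$, the representation $\Pi_v\boxtimes\sigma_v$ is a quotient of $I^{(n+r)}_{\psi_v}(\tau_v)$.
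Thus $\Pi_v$ is a quotient of the lift of $\sigma_v$, as well as of the lift of $\pi_v$.
By Theorem \ref{local} (5), $c(\sigma_v)=c(\pi_v)$ for almost all $v$.
Hence $\sigma$ has $A$-parameter $\Psi$, and all $\sigma_v$ are almost tempered.
Theorem \ref{local} (2) and (3) give $\sigma_v\cong\pi_v$ for all finite $v$,
and multiplicity one gives $\sigma=\pi$. \qed

\appendix
\section{Irreducibility of degenerate principal series}\label{s.zero}
We prove Proposition \ref{dps} by the Jacquet module method of \cite{T}.
Write $X[x,y]=Z_\chi[x,y]\rtimes\one$, and induct on the length $d$ of the bad segment $[x,y]_\chi$.
The case $d=0$ is trivial.
The case $d=1$ is classical: $\rho\rtimes\one$ can reduce only for $e(\rho)\in\{0,\pm1\}$ if $\delta=0$,
and only for $e(\rho)=\pm1/2$ if $\delta=1$.

Let $d\geq2$, put $\rho=\chi\nu^x$ and $\rho'=\chi^{-1}\nu^{-y}$, and suppose that $X[x,y]$ is reducible.
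By \eqref{leibniz} and induction, $R_1X[x,y]$ has length two.
No constituent of a principal series is killed by $R_1$.
So there are two constituents $Y$ and $Y'$, with
\[
R_1Y=\rho\boxtimes X[x+1,y],\qquad R_1Y'=\rho'\boxtimes X[x,y-1].
\]
Note that $(\rho,\rho')$ is a word of $Y$.

Assume first that $\rho'\neq\rho\nu^{\pm1}$.
Then $\rho\times\rho'$ is irreducible, with Jacquet module $\rho\boxtimes\rho'+\rho'\boxtimes\rho$.
If $\rho'\neq\rho$, it follows that $D_{\rho'}Y\neq0$, which is false.
If $\rho'=\rho$, it follows that $D_\rho D_\rho Y$ is divisible by $2$,
whereas it is the irreducible representation $X[x+1,y-1]$.

Passing to the dual segment exchanges $\rho$ and $\rho'$.
By \eqref{mvw}, we may therefore assume that $\rho'=\rho\nu^{-1}$, that is, $\chi^2=1$ and $x+y=1$.
If $d\geq3$, then $(\rho,\rho',\rho)$ is a word of $Y$.
The irreducible representations of $\GL_3(F)$ with this support are the products of $\rho$
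with the two constituents of $\rho\times\rho'$.
So $(\rho,\rho,\rho')$ or $(\rho',\rho,\rho)$ is a word of $Y$.
But $D_\rho D_\rho Y=0$ and $D_{\rho'}Y=0$.

If $d=2$, then $R_1Y'=\chi\nu^{-1}\boxtimes T$, where $T=\chi\rtimes\one$.
The module $R_1T$ is an extension of $\chi$ by $\chi$.
It does not split, because $\Hom(R_1T,\chi)=\End(T)=\C$.
Hence some $\diag(u,u^{-1})\in\GL_2(F)$ acts by a non-scalar operator
on the Borel Jacquet module $\chi\nu^{-1}\boxtimes R_1T$ of $Y'$.
On the other hand, the only word of $Y'$ of length two is $(\chi\nu^{-1},\chi)$,
so every constituent of $R_2Y'$ is a character.
Thus $R_2Y'$ is finite-dimensional, and $\SL_2(F)$ acts trivially on it.
Then $\diag(u,u^{-1})$ acts by a scalar on the Borel Jacquet module, a contradiction. \qed

\section{$L$-parameters and Jacquet modules}\label{s.llc}
The $L$-parameter $\phi$ of an irreducible representation $\pi$ of $G_r$ (\cite{Ar}, \cite{GS})
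is a representation of $W_F\times\SL_2(\C)$ of dimension $2r+1-\delta$.
It is orthogonal for $\delta=0$ and symplectic for $\delta=1$.
Put $\lambda_\phi(w)=\phi(w,\diag(|w|^{1/2},|w|^{-1/2}))$. We use three standard properties.
\begin{itemize}
\item[(L1)]
If $\pi$ is almost tempered, each irreducible summand of $\phi$ is a twist by $\nu^u$, with $|u|<1/2$,
of a representation that is bounded on $W_F$.
\item[(L2)]
If $\pi$ is a discrete series representation, each irreducible summand is self-dual of the same type as $\phi$.
\item[(L3)]
If $\pi\into\rho_1\times\dots\times\rho_k\rtimes\sigma$ with characters $\rho_i$ and $\sigma$ irreducible,
then every $\rho_i$ occurs in $\lambda_\phi$.
\end{itemize}
For $\delta=0$, property (L3) is part of the compatibility with cuspidal supports \cite{Mou}.
For $\delta=1$, it follows from the multiplicativity of the doubling $\gamma$-factors \cite{G}
and their agreement with those of $\phi$ (\cite{GS}; see also \cite[Appendix B]{AG}).
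Indeed, let $N(\rho)$ be the multiplicity of a character $\rho$ in $\lambda_\phi$.
The order of $\gamma(s,\phi\otimes\rho^{-1},\psi)$ at $s=0$ is $N(\rho)-N(\rho\nu)$,
so the $\gamma$-factors determine the finitely supported function $N$.
By multiplicativity, the characters occurring for $\pi$ are those for $\sigma$ together with the $\rho_i^{\pm1}$.

\begin{lem}\label{parameter}
Let $\pi$ be almost tempered, let $\eta$ be unitary, and let $d\geq1$ satisfy $d\equiv\delta\bmod2$.
If $\eta\nu^{(d-1)/2}$ is a letter of $\pi$,
then $\phi$ contains $\eta S_m\oplus\eta^{-1}S_m$ for some $m\geq d$ with $m\equiv d\bmod2$.
Moreover $d\leq r$, and $\pi$ is not a discrete series representation.
\end{lem}
\begin{proof}
By (L3) and (L1), $\phi$ has a summand $\eta\nu^uS_m$ with $|u|<1/2$ and $(d-1)/2=u+j$,
where $j$ is one of $(1-m)/2,(3-m)/2,\dots,(m-1)/2$.
Then $u\in\frac12\Z$, so $u=0$, $m\geq d$ and $m\equiv d\bmod2$.
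Because $m\equiv\delta\bmod2$, the summand $\eta S_m$ is not self-dual of the type of $\phi$.
So its dual occurs as a further summand, and (L2) excludes the discrete series.
Comparing dimensions gives $2d\leq2m\leq2r+1$.
\end{proof}

\end{document}
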